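\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}_p}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\fW}{f_{\mathrm{NW}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp middle-scale asymptotics of Wishart matrices}
\author{Claude}
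\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ch\'etelat and Wells constructed densities $f_K$ that approximate a real
$p$-dimensional Wishart matrix with $n$ degrees of freedom in total variation
when $p=o(n^{(K+1)/(K+3)})$. We show that for small $p/n$ the error has exact
order $\min(1,p^{K+2}/n^{K+1})$, so these densities remain valid up to
$n^{(K+1)/(K+2)}$ and no further. We then give closed-form approximations of
every degree $d$ and compute their error up to $o(1)$, uniformly in $d$,
whenever $p\to\infty$ and $\limsup p/n<1$. This includes the regimes with
$\log p/\log n\to1$, which had been left open. Finally, we prove that no
function of the first $d$ traces is asymptotically a better approximation and
that, if $d$ is fixed or $p\log^5p\le n$, neither is the exponential of any
polynomial of degree $d$ in the entries. This gives each phase transition
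$p\asymp n^{(K+1)/(K+3)}$ an intrinsic meaning and an explicit profile.
\end{abstract}

\section{Introduction}\label{sec:intro}

The distribution $\mathrm{W}_p(n,I_p/n)$ of a Gaussian sample covariance
matrix $W$ goes back to \citet{wishart}, and two of its limits have long been
understood. When $p$ is fixed, the normalized matrix $X=\sqrt n(W-I_p)$
converges to the Gaussian orthogonal ensemble $\mathrm{GOE}(p)$. When $p$ is
proportional to $n$, the spectrum of $W$ follows the law of \citet{mp}. The
\emph{middle-scale} regimes, where $p\to\infty$ and $p/n\to0$, lie between
these two.

Write $\fW$ for the density of $X$ and $\TV(f,g)=\int|f-g|\in[0,2]$.
\citet{jiangli} and \citet{bder} proved that the Gaussian approximation holds
in total variation when $p^3/n\to0$, and the latter authors showed that it
fails completely when $p^3/n\to\infty$. \citet{rr} found the shape of this
transition:
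\begin{equation}\label{eq:rr}
\TV(\fW,f_{\mathrm{GOE}})\to2\erf\Big(\frac14\sqrt{\frac{\alpha}{3}}\Big)
\qquad\text{when }\frac{p^3}{n}\to\alpha\in(0,\infty).
\end{equation}
The Gaussian approximation has also been studied for log-concave entries
\citep{bg}, for subsets of the entries \citep{bbh}, in non-asymptotic form
\citep{meyer} and for tensors \citep{dk}.

Beyond $n^{1/3}$, the strongest result we know of is due to \citet{cw}. For an
integer $K\ge0$, let $\iota=1$ if $K$ is odd and $\iota=0$ otherwise. They
consider the density
\begin{equation}\label{eq:fK}
f_K(X)\;\propto\;\bigg|\int_{\Sp}\exp\Big\{\frac i4\tr(XU)
+\tr\varphi_K(U)\Big\}\,dU\bigg|^2
\end{equation}
on the space $\Sp$ of real symmetric matrices, where\footnote{Numbered
references to \citet{cw} follow the arXiv version of May 2017. Equation
\eqref{eq:fK} is their Equation (6.1) with $U=4T$. We give $z$ the sign it has
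in their Taylor expansion and in their Equation (5.1), which their proof uses.
Their Definition 3 and Equation (6.1) are printed with the opposite sign, which
would give the approximation of $-X$ instead of $X$.}
\begin{equation}\label{eq:phiK}
\varphi_K(u)=\frac n4\sum_{k=2}^{2K+3+\iota}\frac{z^k}{k}
+\frac{p+1}{4}\sum_{k=1}^{2K+2-\iota}\frac{z^k}{k},
\qquad z=-\frac{iu}{\sqrt n}.
\end{equation}
Their main theorem states that $\TV(\fW,f_K)\to0$ when $p^{K+3}/n^{K+1}\to0$,
and they interpret the orders $p\asymp n^{(K+1)/(K+3)}$ as a sequence of phase
transitions. They ask whether their condition is necessary, whether $f_K$ has a
closed form, and what happens in the regimes of \emph{infinite degree}, where
$\log p/\log n\to1$ and no fixed $K$ applies (Questions 4--6 of their
Section 9).

The condition is not necessary for any $K$. The density $f_0$ is accurate up to
$n^{1/2}$ rather than $n^{1/3}$, the density $f_1$ up to $n^{2/3}$ rather than
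$n^{1/2}$, and the density $f_2$ up to $n^{3/4}$ rather than $n^{3/5}$. In
general we have the following non-asymptotic result.

\begin{theorem}\label{thm:sharp}
For every $K\ge0$ there are $c,C>0$, depending only on $K$, such that for all
$1\le p\le cn$,
\[
\max\big\{c\min(\eps,1),\;2-C\eps^{-2}\big\}\;\le\;\TV(\fW,f_K)\;\le\;C\eps,
\qquad\text{where }\eps=\frac{p^{K+2}}{n^{K+1}}.
\]
In particular, when $p/n\to0$, the distance tends to zero if and only if
$p^{K+2}/n^{K+1}\to0$.
\end{theorem}

So $f_K$ undergoes no transition at $n^{(K+1)/(K+3)}$, and one may ask whether
anything happens to the Wishart distribution itself at these orders. To answer
this, and to reach the regimes of infinite degree, we use different
approximations. Put
\[
r=\sqrt{p/n},\qquad m=n-p-1,\qquad Y=\frac{X}{\sqrt p}-rI_p,\qquad
\Omega=\big\{X:\|Y\|\le2+p^{-1/4}\big\}.
\]
The set $\Omega$ has Wishart probability tending to one as $p\to\infty$. Let
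$T_k$ be the Chebyshev polynomials, scaled so that $T_k(x+1/x)=x^k+x^{-k}$. For
$d\ge2$, define the probability density
\begin{equation}\label{eq:gd}
g_d(X)\;\propto\;e^{-\tr V_d(Y)}\,\one_\Omega(X),\qquad
V_d(y)=\frac{(p+1)r}{2}\,y+\frac m2\sum_{k=2}^d\frac{(-r)^k}{k}\,T_k(y),
\end{equation}
and the number $\sigma_d\ge0$ by
\begin{equation}\label{eq:sigma}
\sigma_d^2=\frac{m^2}{2}\sum_{k>d}\frac1k\Big(\frac pn\Big)^k .
\end{equation}

\begin{theorem}\label{thm:profile}
Let $p\to\infty$ with $\limsup p/n<1$. For every sequence of degrees
$d=d_n\ge2$,
\[
\TV(\fW,g_d)=2\erf\big(\sigma_d/\sqrt8\big)+o(1).
\]
\end{theorem}

These approximations are optimal in two large classes. Let $\mathcal T_d$ be
the set of probability densities on $\Sp$ that agree on $\Omega$ with a Borel
function of $(\tr X,\dots,\tr X^d)$. Let $\mathcal E_d$ be the set of those
that agree on $\Omega$ with the exponential of a real polynomial of degree at
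most $d$ in the entries of $X$. The function or polynomial may depend on $n$
and $p$ in any way, and the polynomial need not be orthogonally invariant. Both
classes contain $g_d$.

\begin{theorem}\label{thm:optimal}
Let $p\to\infty$ with $\limsup p/n<1$, and let $d=d_n\ge2$. Then
\[
\inf_{g\in\mathcal T_d}\TV(\fW,g)\;\ge\;2\erf\big(\sigma_d/\sqrt8\big)-o(1).
\]
The same bound holds for $\mathcal E_d$ if $d\le\frac37\log p/\log\log p$ or
if $p\log^5p\le n$.
\end{theorem}

For fixed $K$, it follows that
\begin{equation}\label{eq:window}
\inf_{g\in\mathcal E_{K+2}}\TV(\fW,g)\to
2\erf\Big(\frac14\sqrt{\frac{\alpha}{K+3}}\Big)
\qquad\text{when }\frac{p^{K+3}}{n^{K+1}}\to\alpha\in[0,\infty].
\end{equation}
Thus $n^{(K+1)/(K+3)}$ is the order of $p$ at which the Wishart distribution
separates from \emph{all} densities whose logarithm has degree $K+2$. For $K=0$
the limit is the one in \eqref{eq:rr}, so no Gaussian law does better than the
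GOE in that window. In the regimes of infinite degree, including
$p/n\to c\in(0,1)$, the theorems show that approximation by $g_d$ sets in at a
degree asymptotic to $2\log n/\log(n/p)$.

Theorem \ref{thm:sharp} is proved with the G-transform of \citet{cw}. They
bound the size of the terms omitted from \eqref{eq:phiK}. We use a Poincar\'e
inequality, which involves only the gradient of these terms and gains a factor
of $p$. The other two theorems follow the likelihood ratio approach of
\citet{rr}. They require estimates on Chebyshev statistics that are uniform in
the degree and in $p/n$, and an asymptotic independence property. After fixing
notation in Section \ref{sec:notation}, we develop these two sets of tools in
Sections \ref{sec:gtransforms} and \ref{sec:chebyshev}. Theorems
\ref{thm:sharp}, \ref{thm:profile} and \ref{thm:optimal} are proved in Sections
\ref{sec:sharp}, \ref{sec:profile} and \ref{sec:transitions}. Three auxiliary
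lemmas are collected in Section \ref{sec:aux}, and Section \ref{sec:conclusion}
lists what remains open.

\section{Notation and definitions}\label{sec:notation}

We keep the symbols $r,m,Y,\Omega$ and write $q=p+1$. The space $\Sp$ carries
the inner product $\tr(UU')$, and $\|\cdot\|$ is the operator norm. Scalar
functions act on symmetric matrices through their eigenvalues. For smooth $h$
and $j\ge1$, the gradient and divergence on $\Sp$ satisfy
\begin{equation}\label{eq:div}
\nabla\tr h(U)=h'(U),\qquad
\dv U^j=\frac12\sum_{a+b=j-1}\tr U^a\,\tr U^b+\frac j2\tr U^{j-1}.
\end{equation}
Sums of this kind run over $a,b\ge0$. The Hellinger distance
$\mathrm H(f,g)=\|f^{1/2}-g^{1/2}\|_{L^2}$ satisfies $\TV\le2\mathrm H$. For a
random variable or vector $F$, $\|F\|_\nu$ is the $L^\nu$ norm of $|F|$.

We realize $W$ as $\Xi\Xi^t/n$, where $\Xi$ is a $p\times n$ matrix of
independent standard normal variables. Then $W=w(Y)$ with $w(y)=1+r^2+ry$, and
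\begin{equation}\label{eq:wishart}
\fW(X)\;\propto\;\exp\Big\{\frac m2\log\det W-\frac n2\tr W\Big\}\one[W>0].
\end{equation}
This density is log-concave when $m\ge0$. For functions of $\Xi$, let
$\cL=\Delta-\Xi\cdot\nabla$ be the Ornstein--Uhlenbeck operator and
$\Gamma(F,F')=\nabla F\cdot\nabla F'$, so that
$\cL(FF')=F\cL F'+F'\cL F+2\Gamma(F,F')$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] For a vector field $v$, put $\nabla^*v=\Xi\cdot v-\dv v$. Then
$\E[F\,\nabla^*v]=\E[v\cdot\nabla F]$ whenever $F$ and $v$ are locally
Lipschitz and, together with their derivatives, grow at most polynomially. In
particular $\E[F\cL A]=-\E\Gamma(F,A)$ for polynomials $A$. The space of
polynomials of degree at most $a$ is the orthogonal sum of the eigenspaces of
$\cL$ with eigenvalues $0,-1,\dots,-a$. If $\cL J=-bJ$, then
$\|J\|_4\le3^{b/2}\|J\|_2$. See \citet[Chapter 2]{np}.
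\item[(F2)] For polynomials $F$ and $\nu\ge2$,
$\|F-\E F\|_\nu\le2\sqrt\nu\,\|\nabla F\|_\nu$. For $L$-Lipschitz functions
$F$, $\E e^{\lambda(F-\E F)}\le e^{\lambda^2L^2/2}$. See
\citet[Chapter 2]{pisier}.
\item[(F3)] For $p\le n$ and $t>0$, all singular values of $\Xi$ lie within
$\sqrt p+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$
\citep[Theorem II.13]{ds}.
\item[(F4)] Under a probability density $e^{-\Phi}$ with
$\operatorname{Hess}\Phi\ge\kappa>0$, every smooth square-integrable
complex-valued $F$ satisfies $\E|F-\E F|^2\le\kappa^{-1}\E|\nabla F|^2$
\citep{bl}.
\item[(F5)] Under a log-concave probability measure, every nonzero polynomial
$Q$ of degree at most $d$ satisfies $\Prob(|Q|\le t\|Q\|_2)\le Cd\,t^{1/d}$ for
$t>0$, with $C$ absolute \citep[Theorem 8]{carbery}.
\end{enumerate}

The Chebyshev polynomials of the second kind are defined by
$\sum_{k\ge0}S_k(y)t^k=(1-ty+t^2)^{-1}$, and $S_{-1}=0$. On $[-2,2]$ we have
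$|T_k|\le2$ and $|S_k|\le k+1$. Write $h[x,y]=(h(x)-h(y))/(x-y)$, extended by
continuity to $x=y$. For $j,k\ge1$,
\begin{equation}\label{eq:cheb}
\begin{gathered}
T_k=S_k-S_{k-2},\qquad T_k'=kS_{k-1},\qquad yS_{k-1}=S_k+S_{k-2},\\
S_{k-1}[x,y]=\sum_{a+b=k-2}S_a(x)S_b(y),\qquad
S_{j-1}S_{k-1}=\sum_{l=0}^{\min(j,k)-1}S_{|j-k|+2l}.
\end{gathered}
\end{equation}

\section{Truncated G-transforms}\label{sec:gtransforms}

In this section and in Section \ref{sec:sharp}, $K$ is fixed, constants may
depend on $K$, and $p/n$ is at most a sufficiently small constant.

The G-transform of a density is the square of the Fourier transform of its
square root. We work with the Fourier transform itself. Let $\mathcal F$ be the
unitary operator on $L^2(\Sp)$ whose kernel is a positive multiple of
$e^{i\tr(XU)/4}$. With $z=-iu/\sqrt n$, put
\[
\varphi(u)=-\frac n4z-\frac{n+q}{4}\operatorname{Log}(1-z),
\]
so that $\varphi_K$ is a truncation of the Taylor series of $\varphi$. Let
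$\Psi$ and $\Psi_K$ be the positive multiples of $e^{\tr\varphi(U)}$ and
$e^{\tr\varphi_K(U)}$ with unit $L^2$ norm. Then
\begin{equation}\label{eq:fourier}
\fW^{1/2}=\mathcal F\Psi,\qquad f_K=|\mathcal F\Psi_K|^2 .
\end{equation}
The first identity is the matrix gamma integral computed in Proposition 3 of
\citet{cw}, and the second is the definition \eqref{eq:fK}.

The probability densities $|\Psi|^2$ and $|\Psi_K|^2$ are proportional to
$e^{-\tr\omega(U)}$ and $e^{-\tr\omega_K(U)}$, where $\omega=-2\Re\varphi$ and
$\omega_K=-2\Re\varphi_K$. We denote expectations under them by $\E_*$ and
$\E_K$. Differentiation gives
\begin{equation}\label{eq:derivs}
\varphi'(u)=-\frac{u+iq/\sqrt n}{4(1-z)},\qquad
\omega'(u)=\frac{(1+q/n)\,u}{2(1+u^2/n)} .
\end{equation}
The first density is the heavy-tailed symmetric $t$ distribution of \citet{cw}.
The second one turns out to be uniformly log-concave.

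\begin{lemma}\label{lem:convex}
There is $\kappa=\kappa(K)>0$ such that $\omega_K''\ge\kappa$ on $\R$.
Consequently $\Psi_K$ is a Schwartz function, and
$\E_K|F-\E_KF|^2\le\kappa^{-1}\E_K|\nabla F|^2$ for smooth square-integrable
$F$.
\end{lemma}
\begin{proof}
Only even powers of $z$ contribute to $\omega_K$. With $x=u/\sqrt n$,
\[
\omega_K''(u)=\frac12\rho_{K+1+\iota}(x)+\frac{q}{2n}\rho_{K+1-\iota}(x),
\qquad\rho_j(x)=\frac{d}{dx}\sum_{l=1}^j(-1)^{l-1}x^{2l-1}.
\]
Both indices $K+1\pm\iota$ are odd. For odd $j$ the last sum equals
$(x+x^{2j+1})/(1+x^2)$, so
\[
\rho_j(x)=\frac{1-x^2+(2j+1)x^{2j}+(2j-1)x^{2j+2}}{(1+x^2)^2}.
\]
The numerator is positive for $|x|\le1$, and also for $|x|>1$ because then
$x^{2j}\ge x^2$. A positive polynomial in one variable has a positive infimum,
which gives $\kappa$. The trace of a convex function is convex on $\Sp$, so
$\operatorname{Hess}\tr\omega_K\ge\kappa$ and (F4) applies. Finally, $\Psi_K$
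is the exponential of a polynomial and its modulus has Gaussian decay.
\end{proof}

We also need moments. For $\E_*$, the next lemma is a non-asymptotic form of a
bound in Theorem 2 of \citet{cw}.

\begin{lemma}\label{lem:moments}
For each $k\ge1$ there are $c,C>0$, depending on $k$ and $K$, such that
$\E_K\tr U^{2k}\le Cp^{k+1}$, and $\E_*\tr U^{2k}\le Cp^{k+1}$ if $p\le cn$.
Moreover,
\begin{equation}\label{eq:virial}
\E_K\tr\big[U\omega_K'(U)\big]=pq/2 .
\end{equation}
\end{lemma}
\begin{proof}
For odd $j$, Equation \eqref{eq:div} and H\"older's inequality give
$\dv U^j\le\frac{jq}2\tr U^{j-1}$. Integration by parts gives
$\E_K\tr[U^j\omega_K'(U)]=\E_K\dv U^j$, and the case $j=1$ is
\eqref{eq:virial}. Since $\omega_K$ is even, $u\omega_K'(u)\ge\kappa u^2$.
Taking $j=2k-1$ yields $\kappa\E_K\tr U^{2k}\le kq\E_K\tr U^{2k-2}$, and the
first bound follows by induction.

For the second bound, note that $|u-u'|^2\le(1+u^2)(1+u'^2)$. Hence the joint
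density of the eigenvalues under $|\Psi|^2$ is at most a constant times
$\prod_i(1+u_i^2)^{(p-1)/2}(1+u_i^2/n)^{-(n+q)/4}$, and all moments of order
less than $(n-p+1)/2$ are finite. For small $c$ we may therefore integrate by
parts against $U^{2k-1}+U^{2k+1}/n$. By \eqref{eq:derivs},
\[
\frac12\E_*\tr U^{2k}\le\frac{(2k-1)q}{2}\E_*\tr U^{2k-2}
+\frac{(2k+1)q}{2n}\E_*\tr U^{2k}.
\]
If $(2k+1)q\le n/2$, the last term is absorbed by the left side, and induction
applies again.
\end{proof}

\begin{definition}[Admissible functions]
Let $\tau_j=\frac1p\tr(U/\sqrt p)^j$. A function on $\Sp$ is \emph{admissible}
if it is a complex polynomial in $\tau_1,\dots,\tau_l$, where $l$, the degree
and the coefficients are bounded in terms of $K$ alone.
\end{definition}

\begin{lemma}\label{lem:admissible}
If $A$ and $B$ are admissible, so are $\Delta A$ and
$p^2\,\nabla A\cdot\nabla B$, where the dot product is bilinear. Moreover,
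$\E_K|A|^4\le C$ and $\E_K|A-\E_KA|^4\le Cp^{-4}$.
\end{lemma}
\begin{proof}
By \eqref{eq:div},
\[
\nabla\tau_j\cdot\nabla\tau_k=\frac{jk}{p^2}\tau_{j+k-2},\qquad
\Delta\tau_j=\frac j2\sum_{a+b=j-2}\tau_a\tau_b+\frac{j(j-1)}{2p}\tau_{j-2},
\]
so the first claim follows from the chain rule. The bound on $\E_K|A|^4$
follows from Lemma \ref{lem:moments} and Jensen's inequality. For the last
bound we may take $A$ real and centered. By what we have just shown,
$\|\nabla A\|_4\le C/p$ under $\E_K$. Lemma \ref{lem:convex}, applied to $A$
and then to $A^2$, gives $\|A\|_2\le C/p$ and
$\|A\|_4^4\le\|A\|_2^4+4\kappa^{-1}\|A\|_4^2\|\nabla A\|_4^2$. Hence
$\|A\|_4\le C/p$.
\end{proof}

\section{Chebyshev statistics of the Wishart distribution}\label{sec:chebyshev}

In this section and in Sections \ref{sec:profile} and \ref{sec:transitions}, we
assume that $p\to\infty$ and $\limsup p/n<1$. We write $\ell=\log p$ and
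$N=\lceil\ell^2\rceil$.

Chebyshev polynomials diagonalize the limiting covariance of linear eigenvalue
statistics; see \citet{johansson}, and \citet{cabanal} and \citet{kms} for
Wishart matrices. Their use as approximate eigenfunctions of a diffusion
generator appears in \citet{llw} for $\beta$-ensembles and in \citet{gm}. We
follow that idea, with estimates that hold for all degrees up to $N$ and do not
deteriorate as $p/n\to0$.

\begin{definition}[Domination]
For random variables or vectors $F$ and numbers $a>0$ depending on $n$, we
write $F\prec a$ if for every $\alpha\ge1$ there is $\beta$ such that
$\|F\|_{\ell^\alpha}\le\ell^\beta a$ for all large $p$. If $F$ carries indices,
the bound must be uniform in them.
\end{definition}

This relation is preserved by sums of $\ell^{O(1)}$ terms and, by H\"older's
inequality, it is multiplicative. Lemma \ref{lem:edge} in Section \ref{sec:aux}
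gives $\Prob(\Omega^c)\le2e^{-\sqrt p/50}$, so $\one_{\Omega^c}\prec p^{-2}$.

Call a polynomial $h$ \emph{tame} if its degree and its supremum norm on
$[-2,2]$ are $\ell^{O(1)}$. Examples are $w$, $T_k$ and $S_k$ for $k\le2N$.
Products of two tame polynomials are tame, and so are derivatives, by Markov's
inequality for polynomials. By the extremal property of Chebyshev polynomials
and the inequality $\operatorname{arccosh}(1+t/2)\le\sqrt t$,
\begin{equation}\label{eq:growth}
|h(y)|\le e^{\sqrt t\,\deg h}\max_{[-2,2]}|h|\qquad\text{for }|y|\le2+t .
\end{equation}
By Lemma \ref{lem:edge}, the spectrum of $Y$ lies in this range with
$\sqrt t=p^{-1/4}(2+\xi)$, where $\xi$ has Gaussian tails. Thus
$\|h(Y)\|\prec1$ for tame $h$. Equation \eqref{eq:gamma} of Lemma
\ref{lem:generator} and (F2) then give
\begin{equation}\label{eq:tame}
\tr h(Y)\prec p,\qquad\nabla\tr h(Y)\prec1,\qquad\tr h(Y)-\E\tr h(Y)\prec1,
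\end{equation}
where gradients are now taken with respect to $\Xi$.

\begin{proposition}[Approximate eigenfunctions]\label{prop:eigen}
Let $\zeta_k=\frac1{2k}\big(\tr T_k(Y)-\E\tr T_k(Y)\big)$. For $1\le j,k\le N$,
\[
\cL\zeta_k+2k\zeta_k\prec\frac1p,\qquad
\Gamma(\zeta_j,\zeta_k)-\one[j=k]\prec\frac1p,\qquad
\nabla\Gamma(\zeta_j,\zeta_k)\prec\frac1p .
\]
\end{proposition}
\begin{proof}
Put $s_a=\tr S_a(Y)$ and $t_b=\tr[WS_b(Y)]$. Equations \eqref{eq:generator} and
\eqref{eq:cheb} give, for $k\ge1$,
\begin{equation}\label{eq:LT}
\frac1{2k}\cL\tr T_k(Y)=-s_k-s_{k-2}-rs_{k-1}
+\frac1p\sum_{a+b=k-2}s_at_b+\frac1p\tr\big[WS_{k-1}'(Y)\big].
\end{equation}
Center these traces at their Marchenko--Pastur values by setting
\[
\bar s_a=s_a-p(-r)^a,\qquad\bar t_b=t_b-p\,\one[b=0]\qquad(a,b\ge0),
\]
and $\bar s_{-1}=0$. Note that $\bar s_0=0$. The three-term recurrence yields
$\bar t_b=(\bar s_b+r\bar s_{b+1})+r(\bar s_{b-1}+r\bar s_b)$. Therefore
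$\sum_{a+b=k-2}(-r)^a\bar t_b$ telescopes to $\bar s_{k-2}+r\bar s_{k-1}$, and
\[
\frac1p\sum_{a+b=k-2}s_at_b=s_{k-2}+\bar s_{k-2}+r\bar s_{k-1}
+\frac1p\sum_{a+b=k-2}\bar s_a\bar t_b .
\]
Also $s_k+rs_{k-1}=\bar s_k+r\bar s_{k-1}$. The variable
$\eta_k=\bar s_k-\bar s_{k-2}$ differs from $\tr T_k(Y)$ by a constant, so
\eqref{eq:LT} becomes
\begin{equation}\label{eq:Leta}
\frac1{2k}\cL\eta_k=-\eta_k+e_k,\qquad
e_k=\frac1p\sum_{a+b=k-2}\bar s_a\bar t_b+\frac1p\tr\big[WS_{k-1}'(Y)\big].
\end{equation}

Taking expectations gives $\E\eta_k=\E e_k$. Each $\bar s_a$ and $\bar t_b$
occurring in $e_k$ is a linear combination of $\eta_1,\dots,\eta_{k-1}$ with
bounded coefficients. By \eqref{eq:tame}, there is thus a constant $\beta$ such
that
\[
|\E\eta_k|\le\ell^\beta+\frac{\ell^\beta}{p}
\Big(1+\max_{j<k}|\E\eta_j|\Big)^2\qquad\text{for all }k\le2N.
\]
Since $e_1=0$, induction shows that $|\E\eta_k|\le2\ell^\beta$ for all $k\le2N$
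once $p$ is large. Hence $\bar s_a\prec1$ and $\bar t_b\prec1$ for $a,b<2N$.
With \eqref{eq:tame} this gives $e_k-\E e_k\prec1/p$, and by \eqref{eq:Leta} we
have $\cL\zeta_k+2k\zeta_k=e_k-\E e_k$. This proves the first claim.

By \eqref{eq:gamma} and \eqref{eq:cheb},
\[
\Gamma(\zeta_j,\zeta_k)=\frac1p\tr\big[(wS_{j-1}S_{k-1})(Y)\big]
=\one[j=k]+\frac1p\sum_{l=0}^{\min(j,k)-1}\bar t_{|j-k|+2l}.
\]
The last expression gives the second claim. The middle one and \eqref{eq:tame}
give the third.
\end{proof}

For the rest of the section, let $a_1,\dots,a_N$ be real numbers, depending on
$n$, with $\sum_k2ka_k^2=1$. Set
\begin{equation}\label{eq:Z}
Z=\sum_{k=1}^N2ka_k\zeta_k,\qquad A=\sum_{k=1}^Na_k\zeta_k .
\end{equation}
These variables and their gradients are $\prec1$, and Proposition
\ref{prop:eigen} shows that
\begin{equation}\label{eq:stein}
Z+\cL A\prec\frac1p,\qquad\Gamma(A,Z)-1\prec\frac1p .
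\end{equation}
A central limit theorem alone would not control the normalizing constant of
$g_d$, so we prove convergence of exponential moments.

\begin{proposition}[Exponential moments]\label{prop:mgf}
Uniformly for $\lambda$ in bounded subsets of $\R$,
$\E[e^{\lambda Z}\one_\Omega]=e^{\lambda^2/2}+o(1)$. In particular,
$Z\Rightarrow\mathrm N(0,1)$.
\end{proposition}
\begin{proof}
Let $h=\sum_ka_kT_k$, which is tame. Let $\tilde h$ be the continuous function
that equals $h$ for $|y|\le2+p^{-1/4}$ and is constant on each side of that
interval. Put $\tilde Z=\tr\tilde h(Y)-\E\tr h(Y)$.

A singular value $\varsigma$ of $\Xi$ corresponds to the eigenvalue
$y=(\varsigma^2/n-1-r^2)/r$ of $Y$, and $dy/d\varsigma=2\sqrt{w(y)/p}$. By
\eqref{eq:growth} applied to $h'$, the map $\varsigma\mapsto\tilde h(y)$ is
$\ell^{O(1)}p^{-1/2}$-Lipschitz. The vector of the $p$ singular values is a
$1$-Lipschitz function of $\Xi$. Hence the bounded function $\tilde Z$ is
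$L$-Lipschitz for some $2\le L=\ell^{O(1)}$. Since $\tilde Z=Z$ and
$\nabla\tilde Z=\nabla Z$ almost everywhere on $\Omega$, and
$\one_{\Omega^c}\prec p^{-2}$, Equation \eqref{eq:stein} also holds with
$\tilde Z$ in place of $Z$.

Let $M(\lambda)=\E e^{\lambda\tilde Z}$ and
$\varrho=e^{\lambda\tilde Z}/M(\lambda)$. By (F1),
\[
\frac{M'(\lambda)}{M(\lambda)}-\lambda
=\E\Big[\varrho\Big(\tilde Z+\cL A
+\lambda\big(\Gamma(A,\tilde Z)-1\big)\Big)\Big].
\]
We have $\|\varrho\|_1=1$, and $\|\varrho\|_2\le e^{\lambda^2L^2}$ by (F2) and
Jensen's inequality. With $\nu=L^2$, interpolation gives
$\|\varrho\|_{\nu/(\nu-1)}\le\|\varrho\|_2^{2/\nu}\le e^{2\lambda^2}$. By
H\"older's inequality, the right side of the display is at most $\ell^{O(1)}/p$
in absolute value for bounded $\lambda$. Integrating,
$M(\lambda)=e^{\lambda^2/2}+o(1)$. Finally,
\[
\big|M(\lambda)-\E[e^{\lambda Z}\one_\Omega]\big|
\le M(2\lambda)^{1/2}\Prob(\Omega^c)^{1/2}\to0.\qedhere
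\]
\end{proof}

The optimality of $g_d$ comes from the next result. It says that statistics of
degree above $d$ are asymptotically independent of those of degree at most $d$,
however the latter are scaled.

\begin{proposition}[Asymptotic independence]\label{prop:indep}
Let $1\le d<N$, and suppose that $a_k=0$ for $k\le d$. Let $Q$, which may
depend on $n$, be either
\begin{enumerate}
\item[(i)] a Borel function of $(\tr X,\dots,\tr X^d)$ with values in
$[-\infty,\infty]$, or
\item[(ii)] a real polynomial of degree at most $d$ in the entries of $X$,
where $d\le\frac37\ell/\log\ell$.
\end{enumerate}
Then for every $\lambda\in\R$ and $h\in C_c^\infty(\R)$, with $h(\pm\infty)=0$,
\[
\E\big[e^{i\lambda Z}h(Q)\big]-e^{-\lambda^2/2}\E h(Q)\to0 .
\]
\end{proposition}
\begin{proof}
The derivative of $e^{\lambda^2/2}\E[e^{i\lambda Z}h(Q)]$ in $\lambda$ is
$ie^{\lambda^2/2}\E[(Z-i\lambda)e^{i\lambda Z}h(Q)]$. So it suffices to prove
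that, locally uniformly in $\lambda$,
\begin{equation}\label{eq:goal}
\E\big[(Z-i\lambda)e^{i\lambda Z}h(Q)\big]\to0 .
\end{equation}

\textit{Case (i).} Here $Q$ is a Borel function of
$\zeta=(\zeta_1,\dots,\zeta_d)$. We integrate by parts along a vector field
that is exactly tangent to the level sets of $\zeta$. Let
$G=(\Gamma(\zeta_j,\zeta_k))_{j,k\le d}$ and
$\gamma=(\Gamma(\zeta_j,A))_{j\le d}$. By Proposition \ref{prop:eigen}, the
entries of $G-I_d$ and of $\gamma$, and their gradients, are $\prec1/p$. Fix a
smooth $\chi_0:\R\to[0,1]$ that equals $1$ at $0$ and vanishes on
$[1/4,\infty)$. Define
\[
\chi=\chi_0\big(\tr(G-I_d)^2\big),\qquad(c_j)_{j\le d}=\chi\,G^{-1}\gamma,
\qquad v=\chi\nabla A-\sum_{j\le d}c_j\nabla\zeta_j,
\]
with $c_j=0$ where $\chi=0$. On the support of $\chi$ we have $\|G^{-1}\|\le2$.
Hence $v$ is smooth, it grows at most polynomially together with its
derivatives, and $1-\chi$, $\nabla\chi$, $c_j$ and $\nabla c_j$ are all
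$\prec1/p$. By construction, $v\cdot\nabla\zeta_j=0$ for $j\le d$. Moreover,
\[
\nabla^*v=-\chi\cL A-\Gamma(\chi,A)
+\sum_{j\le d}\big(c_j\cL\zeta_j+\Gamma(c_j,\zeta_j)\big),
\]
so \eqref{eq:stein} gives $\nabla^*v-Z\prec1/p$ and $v\cdot\nabla Z-1\prec1/p$.
By (F1),
\[
\E\Big[\big(\nabla^*v-i\lambda\,v\cdot\nabla Z\big)
e^{i\lambda Z}H(\zeta)\Big]=0
\]
for every $H\in C_c^\infty(\R^d)$. Such functions determine a finite complex
measure on $\R^d$, so the identity holds for all bounded Borel $H$. Taking
$H(\zeta)=h(Q)$ proves \eqref{eq:goal}.

\textit{Case (ii).} Suppose first that $\|Q\|_2\ge p^{4/9}$. For fixed $t\ge1$,
(F5) gives
\[
\Prob(|Q|\le t)\le Ctd\,p^{-4/(9d)}\le Ct\,\ell^{1-28/27}\to0 .
\]
Then $h(Q)\to0$ in $L^2$, and \eqref{eq:goal} follows because $\E Z^2\to1$ by
\eqref{eq:stein} and (F1).

Suppose now that $\|Q\|_2<p^{4/9}$. As polynomials in $\Xi$, $Q$ has degree at
most $2d$ and $\zeta_k$ has degree $2k$. For $d<k\le N$, apply Lemma
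\ref{lem:chaos} with $F=\zeta_k$ and $a=2k$, and bound its right side by
Proposition \ref{prop:eigen}. Summing over $k$ and using $3^d=p^{o(1)}$, we get
\[
\|\Gamma(A,Q)\|_2\le\ell^{O(1)}\,3^d\,p^{-1/2}\,p^{4/9}\to0 .
\]
By \eqref{eq:stein} and (F1), the left side of \eqref{eq:goal} equals
$\E[e^{i\lambda Z}h'(Q)\Gamma(A,Q)]+o(1)$, which tends to zero.
\end{proof}

\section{Sharp asymptotics: the G-transform densities}\label{sec:sharp}

We return to the setting of Section \ref{sec:gtransforms}, where
$\eps=pr^{2K+2}$. Let $\delta=\varphi_K-\varphi$. Summing the geometric series
in $\varphi_K'$ gives
\[
\delta'(u)=\frac{i}{4\sqrt n}\cdot\frac{nz^{2K+3+\iota}+qz^{2K+2-\iota}}{1-z}.
\]
Write $x=u/\sqrt p$, so that $z=-irx$ and $|1-z|\ge1$. Let $\cO(a)$ denote any
function bounded in modulus by $Ca(1+|x|)^C$ on all of $\R$. By Lemma
\ref{lem:moments}, the trace of such a function of $U$ has expectation $O(pa)$
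under both $\E_*$ and $\E_K$.

In the numerator of $\delta'$, the first term dominates for even $K$ and the
second for odd $K$. Accordingly, let $(\theta,j)=(1,K+2)$ for even $K$ and
$(\theta,j)=(q/p,K+1)$ for odd $K$. In both cases $1\le\theta\le2$, and
\begin{equation}\label{eq:expansions}
\delta'(u)=-\frac{\sqrt p\,r^{2K+2}}{4}\big(\theta x^{2j-1}+\cO(r)\big),\qquad
\varphi'(u)=-\frac{\sqrt p}{4}\big(x+\cO(r)\big).
\end{equation}

The lower bound in Theorem \ref{thm:sharp} will come from the single statistic
$R=(\tr X^2-pq)/p$. Under the Wishart distribution,
\begin{equation}\label{eq:RW}
\E R=0,\qquad\E R^4\le C.
\end{equation}
Indeed, the entries of $X$ are centered, with variance $2$ on the diagonal and
$1$ elsewhere. By \eqref{eq:gamma},
$|\nabla R|^2=\frac{16}p\tr[W(Y+rI_p)^2]\le C(1+\|Y\|)^3$, so (F2) and Lemma
\ref{lem:edge} bound the fourth moment. Under $f_K$, the statistic is shifted
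by an amount of order $\eps$.

\begin{proposition}\label{prop:shift}
Let $\mu=\int Rf_K$. Then $c\eps\le\mu\le C\eps$ and $\int(R-\mu)^4f_K\le C$.
\end{proposition}
\begin{proof}
Under $\mathcal F$, multiplication by $\tr X^2$ corresponds to the operator
$-16\Delta$. Since $\Psi_K$ is a Schwartz function,
\begin{equation}\label{eq:energy}
\int\tr X^2\,f_K=16\int|\nabla\Psi_K|^2=16\,\E_K\tr|\varphi'+\delta'|^2(U).
\end{equation}
From \eqref{eq:derivs} we have the exact identity
\[
16|\varphi'(u)|^2=\frac{u^2+q^2/n}{1+u^2/n}
=\frac{q^2}{n}+2\Big(1-\frac qn\Big)u\,\omega'(u).
\]
Substitute $\omega'=\omega_K'+2\Re\delta'$ and use \eqref{eq:virial}. The terms
that do not involve $\delta'$ add up to $pq^2/n+(1-q/n)pq=pq$. Hence
\eqref{eq:energy} becomes $p\mu=\E_K\tr\vartheta(U)$, where
\[
\vartheta(u)=4\Big(1-\frac qn\Big)u\,\Re\delta'
+32\,\Re\big(\overline{\varphi'}\,\delta'\big)+16|\delta'|^2 .
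\]
By \eqref{eq:expansions}, these three terms are $pr^{2K+2}$ times
$-\theta x^{2j}+\cO(r)$, $2\theta x^{2j}+\cO(r)$ and $\cO(r)$ respectively.
Therefore
\[
\mu=\eps\big(\theta\E_K\tau_{2j}+O(r)\big).
\]
Equation \eqref{eq:expansions} also gives $u\omega_K'(u)=\frac p2(x^2+\cO(r))$,
so \eqref{eq:virial} yields $\E_K\tau_2=q/p+O(r)\ge1/2$ for small $r$. By
Jensen's inequality and Lemma \ref{lem:moments}, $2^{-j}\le\E_K\tau_{2j}\le C$.
This proves the bounds on $\mu$ when $r$ is small enough.

For the fourth moment, note that $\tr\varphi_K(U)=p^2B$ with $B$ admissible,
because $nr^k=pr^{k-2}$. By Lemma \ref{lem:admissible}, the functions
\[
A_0=-16\big(\Delta B+p^2\nabla B\cdot\nabla B\big),\qquad A_1=A_0-\E_KA_0
\]
are admissible, and $-16\Delta\Psi_K=p^2A_0\Psi_K$. Multiplication by $R-\mu$
thus corresponds to the operator $\mathcal D=-\frac{16}p\Delta-p\E_KA_0$, and
\[
\mathcal D\Psi_K=pA_1\Psi_K,\qquad
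\mathcal D^2\Psi_K=\big(p^2A_1^2-16\Delta A_1
-32p^2\nabla A_1\cdot\nabla B\big)\Psi_K .
\]
By Lemma \ref{lem:admissible}, each of the three terms in parentheses has a
bounded second moment under $\E_K$. Hence
$\int(R-\mu)^4f_K=\|\mathcal D^2\Psi_K\|_{L^2}^2\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textit{Upper bound.} Apply Lemma \ref{lem:convex} to $F=\Psi/\Psi_K$. We have
$\E_K|F|^2=1$, $\E_KF=\langle\Psi,\Psi_K\rangle$ and $\nabla F=-\delta'(U)F$.
With \eqref{eq:expansions}, this gives
\begin{equation}\label{eq:overlap}
1-|\langle\Psi,\Psi_K\rangle|^2\le\kappa^{-1}\E_*\tr|\delta'|^2(U)
\le Cp^2r^{4K+4}=C\eps^2 .
\end{equation}
By \eqref{eq:fourier} and unitarity,
$\int(\fW f_K)^{1/2}\ge|\langle\Psi,\Psi_K\rangle|$. Thus
$\mathrm H(\fW,f_K)\le C\min(\eps,1)$, and the upper bound follows.

\textit{Lower bound.} By \eqref{eq:RW}, $\mu=\int R(f_K-\fW)$. Two applications
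of the Cauchy--Schwarz inequality give
\begin{align*}
\mu^2&\le\TV(\fW,f_K)\int R^2|f_K-\fW|\\
&\le\TV(\fW,f_K)\,\mathrm H(\fW,f_K)\Big(2\int R^4(f_K+\fW)\Big)^{1/2}.
\end{align*}
By Proposition \ref{prop:shift} and \eqref{eq:RW}, it follows that
$\eps^2\le C\,\TV(\fW,f_K)\min(\eps,1)(1+\eps^2)$. Hence
$\TV(\fW,f_K)\ge c\min(\eps,1)$. Finally, by Chebyshev's inequality, the set
$\{R>\mu/2\}$ has probability at most $C\eps^{-2}$ under $\fW$ and at least
$1-C\eps^{-2}$ under $f_K$. This gives the remaining bound.
\end{proof}

Theorem 3 of \citet{cw} says that their truncated G-transform ceases to
approximate the Wishart G-transform at $n^{(K+1)/(K+3)}$. This is compatible
with our result, because their transform carries a prescribed multiplicative
constant. By \eqref{eq:overlap}, only that constant goes wrong between the two
thresholds, and it disappears when $f_K$ is normalized.

\section{Sharp asymptotics: the polynomial densities}\label{sec:profile}

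We now compare $\fW$ with $g_d$. From \eqref{eq:sigma},
\begin{equation}\label{eq:sigmabounds}
\frac{m^2r^{2d+2}}{2(d+1)}\le\sigma_d^2\le\frac{m^2r^{2d+2}}{2(d+1)(1-r^2)}
\le Cp^2r^{2d-2}.
\end{equation}
The first step is to identify the likelihood ratio with one of the statistics
of Section \ref{sec:chebyshev}.

\begin{lemma}\label{lem:ratio}
There are nonrandom numbers $b=b_n$ and $\sigma=\sigma_d+o(1)\ge0$ such that,
uniformly on $\Omega$,
\begin{equation}\label{eq:ratio}
\log\fW(X)=b-\tr V_d(Y)-\sigma Z+o(1).
\end{equation}
If $d<N$, then $Z$ has the form \eqref{eq:Z} with $a_k=0$ for $k\le d$. If
$d\ge N$, then $\sigma=0$ and $Z$ is any statistic of the form \eqref{eq:Z}.
\end{lemma}
\begin{proof}
For $|y|\le2+p^{-1/4}$, write $y=x+1/x$ with $x$ complex and
$1\le|x|\le\exp(p^{-1/8})$. For large $p$ we have $r|x|\le r_0$ with a fixed
$r_0<1$. Since $w(y)=(1+rx)(1+r/x)$, we get $w(y)>0$ and
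\[
\log w(y)=-\sum_{k\ge1}\frac{(-r)^k}{k}T_k(y).
\]
Insert this in \eqref{eq:wishart} and use $n-m=p+1$. On $\Omega$, we find
\[
\log\fW(X)=\text{constant}-\tr V_d(Y)
-\frac m2\sum_{k>d}\frac{(-r)^k}{k}\tr T_k(Y).
\]
As $mr^2\le p$, the terms with $k>N$ contribute $O(p^2r_0^N)=o(1)$. If $d<N$,
take
\[
\sigma^2=\frac{m^2}{2}\sum_{d<k\le N}\frac{r^{2k}}{k},\qquad
a_k=\frac{m(-r)^k}{2k\sigma}\quad(d<k\le N),
\]
so that $\sum2ka_k^2=1$. Then \eqref{eq:ratio} holds. In both cases,
$0\le\sigma_d^2-\sigma^2\le\sigma_N^2\to0$ by \eqref{eq:sigmabounds}.
\end{proof}

We will use two elementary identities. For any density $g$, and for
$Z_\infty\sim\mathrm N(0,1)$ and $s\ge0$,
\begin{equation}\label{eq:affinity}
1-\tfrac12\TV(\fW,g)=\E\min\Big(1,\frac{g(X)}{\fW(X)}\Big),\qquad
\E\min\big(1,e^{sZ_\infty-s^2/2}\big)=1-\erf\Big(\frac{s}{\sqrt8}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
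By passing to subsequences, we may assume that $\sigma_d\to s\in[0,\infty]$.
Suppose that $s<\infty$. By Lemma \ref{lem:ratio} and Proposition
\ref{prop:mgf},
\[
\frac{g_d(X)}{\fW(X)}
=(1+o(1))\frac{e^{\sigma Z}\one_\Omega}{\E[e^{\sigma Z}\one_\Omega]}
\;\Rightarrow\;e^{sZ_\infty-s^2/2},
\]
and \eqref{eq:affinity} gives the result. If $s=\infty$, we must show that the
distance tends to $2$. Since $g_d\in\mathcal T_d$, this is a special case of
Theorem \ref{thm:optimal}, whose proof below does not use the present theorem.
\end{proof}

\section{The nature of the phase transitions}\label{sec:transitions}

Theorem \ref{thm:sharp} shows that a threshold found for one family of
approximations may reflect only that family or its analysis. We now prove that
the thresholds of $g_d$ cannot be moved within the classes $\mathcal T_d$ and
$\mathcal E_d$.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
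Take any sequence of densities $g$ in the class under consideration, and pass
to a subsequence along which $\sigma_d\to s\in[0,\infty]$. There is nothing to
prove if $s=0$. By \eqref{eq:sigmabounds}, this covers the case $d\ge N$. It
also covers the case where $p\ell^5\le n$ and $d>\frac37\ell/\log\ell$, since
then $\sigma_d^2\le Cp^2\ell^{-5(d-1)}\le C\ell^5p^{-1/7}$. We may therefore
assume that $s>0$, that $d<N$ and, for the class $\mathcal E_d$, that
$d\le\frac37\ell/\log\ell$.

Let $\Lambda=\log(g/\fW)(X)$, so that $\E e^\Lambda\le1$. By Lemma
\ref{lem:ratio},
\[
\Lambda=\sigma Z+Q+o(1)\qquad\text{uniformly on }\Omega,
\]
where $Q$ is as in Proposition \ref{prop:indep}. The same is true of any
positive multiple of $Q$.

Suppose that $s<\infty$. Along a further subsequence, $(Z,Q)$ converges in law
to some $(Z_\infty,Q_\infty)$ in $\R\times[-\infty,\infty]$. By Proposition
\ref{prop:indep}, on the event that $Q_\infty$ is finite, the conditional law
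of $Z_\infty$ given $Q_\infty$ is $\mathrm N(0,1)$. Fatou's lemma gives
$\E e^{sZ_\infty+Q_\infty}\le1$. Hence $Q_\infty<\infty$ almost surely, and
$\E e^{Q_\infty}\le e^{-s^2/2}$. The function
$\Phi(t)=\E\min(1,te^{sZ_\infty})$ is concave and nondecreasing on
$[0,\infty)$, with $\Phi(0)=0$. By Jensen's inequality,
\[
\lim\E\min(1,e^\Lambda)=\E\,\Phi(e^{Q_\infty})\le\Phi(e^{-s^2/2})
=1-\erf(s/\sqrt8).
\]
By \eqref{eq:affinity}, this is the required bound.

Suppose that $s=\infty$. Now let $(Z_\infty,Q_\infty)$ be a subsequential limit
of $(Z,Q/\sigma)$. By Proposition \ref{prop:indep} again, the limit
$Z_\infty+Q_\infty$ of $\Lambda/\sigma$ has no atom at zero. Thus
$\Prob(|\Lambda|\le t)\to0$ for every fixed $t$. Markov's inequality gives
$\Prob(\Lambda>t)\le e^{-t}$, so $\limsup\E\min(1,e^\Lambda)\le2e^{-t}$.
Letting $t\to\infty$ shows that $\TV(\fW,g)\to2$.
\end{proof}

We record what the theorems say in the two kinds of regimes.

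\begin{corollary}[Finite degree]\label{cor:finite}
Fix $K\ge0$. Let $p\to\infty$ with $\limsup p/n<1$ and
$p^{K+3}/n^{K+1}\to\alpha\in[0,\infty]$. Then the distances from $\fW$ to
$g_{K+2}$, to $\mathcal T_{K+2}$ and to $\mathcal E_{K+2}$ all converge to the
limit in \eqref{eq:window}.
\end{corollary}
\begin{proof}
If $\alpha<\infty$, then $r\to0$, and \eqref{eq:sigmabounds} gives
$\sigma_{K+2}^2\to\alpha/(2K+6)$. If $\alpha=\infty$, it gives
$\sigma_{K+2}\to\infty$, since $m\asymp n$. Now apply Theorems
\ref{thm:profile} and \ref{thm:optimal}.
\end{proof}

\begin{corollary}[Infinite degree]\label{cor:infinite}
Let $\log p/\log n\to1$ and $\limsup p/n<1$. Put
\[
D=\frac{2\log n}{\log(n/p)},\qquad d_*=D-1-\frac{\log D}{\log(n/p)} .
\]
If $(d-d_*)\log(n/p)\to+\infty$, then $\TV(\fW,g_d)\to0$. If
$(d-d_*)\log(n/p)\to-\infty$, then the distance from $\fW$ to $\mathcal T_d$
tends to $2$, and so does the distance to $\mathcal E_d$ when $p\log^5p\le n$.
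\end{corollary}
\begin{proof}
We have $D\to\infty$ and $d_*\sim D$. Since $n^2=(n/p)^D$, Equation
\eqref{eq:sigmabounds} gives $\sigma_d^2\asymp\frac{D}{d+1}(p/n)^{d-d_*}$. For
large $n$, the factor $D/(d+1)$ is bounded when $d\ge d_*$ and is at least $1$
when $d\le d_*$. So $\sigma_d\to0$ in the first case and $\sigma_d\to\infty$ in
the second.
\end{proof}

When also $p/n\to0$, every degree $d\ge d_*+1$ succeeds and every degree
$d\le d_*-1$ fails completely. For instance, \citet{cw} give
$p=n^{1-1/\sqrt{\log n}}$ as a regime beyond the reach of their theorem. There
the transition occurs at $d_*=2\sqrt{\log n}-1+o(1)$, for both classes.

\section{Auxiliary results}\label{sec:aux}

Here we prove the three lemmas that were postponed. They rely only on the facts
in Section \ref{sec:notation}.

\begin{lemma}[Spectral edges]\label{lem:edge}
Let $p\le n$. There is a random variable $\xi\ge0$ with
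$\Prob(\xi>t)\le2e^{-t^2/2}$ such that
\[
\|Y\|\le2+\frac{4\xi}{\sqrt p}+\frac{\xi^2}{p}\le2+\frac{(2+\xi)^2}{\sqrt p}.
\]
Moreover, $\Prob(\Omega^c)\le2e^{-\sqrt p/50}$.
\end{lemma}
\begin{proof}
Let $\xi\ge0$ be the least number such that all singular values of $\Xi$ lie
within $\sqrt p+\xi$ of $\sqrt n$. The tail bound is (F3). The eigenvalues of
$W$ lie between $(1-r)^2-2\xi/\sqrt n$ and $(1+r)^2+4\xi/\sqrt n+\xi^2/n$.
Subtract $1+r^2$, divide by $r$, and use $r\sqrt n=\sqrt p$ and $rn\ge p$. This
bounds $\|Y\|$, and shows that $X\in\Omega$ whenever $\xi\le p^{1/4}/5$.
\end{proof}

\begin{lemma}[Generator on linear statistics]\label{lem:generator}
Let $y_1,\dots,y_p$ be the eigenvalues of $Y$. For polynomials $h,h_1,h_2$,
\begin{align}
\Gamma\big(\tr h_1(Y),\tr h_2(Y)\big)&=\frac4p\tr\big[Wh_1'(Y)h_2'(Y)\big],
\label{eq:gamma}\\
\tfrac12\cL\tr h(Y)&=-\tr\big[(Y+rI_p)h'(Y)\big]
+\frac1p\sum_{i,j}h'[y_i,y_j]\,w(y_j)\notag\\
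&\qquad+\frac1p\tr\big[Wh''(Y)\big].\label{eq:generator}
\end{align}
\end{lemma}
\begin{proof}
Let $\Xi_l$ be the $l$th column of $\Xi$, and $\mathbf e_i$ the $i$th
coordinate vector. Then
$\partial Y/\partial\Xi_{il}=(\mathbf e_i\Xi_l^t+\Xi_l\mathbf e_i^t)/(nr)$.
Hence $\nabla\tr h(Y)=\frac2{nr}h'(Y)\Xi$, which gives \eqref{eq:gamma} because
$nr^2=p$. By linearity, it suffices to prove \eqref{eq:generator} when
$h'(y)=y^k$. The same derivative formula gives
\[
\dv(Y^k\Xi)=n\tr Y^k
+\frac1r\sum_{a+b=k-1}\Big(\tr Y^a\,\tr[WY^b]+\tr[WY^{k-1}]\Big),
\]
while $\Xi\cdot(Y^k\Xi)=n\tr[WY^k]$. Subtract, divide by $nr$, and use
$(I_p-W)/r=-(Y+rI_p)$.
\end{proof}

An asymptotically Gaussian element of a fixed Wiener chaos is asymptotically
independent of the lower chaoses; see \citet{nr}, \citet{tudor} and \citet{hmp}.
The last lemma is a version of the underlying estimate for approximate
eigenfunctions, with explicit dependence on the degrees. Its proof uses the
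spectral method of \citet{ledoux} and \citet{acp}.

\begin{lemma}[Lower-degree polynomials]\label{lem:chaos}
Let $F$ and $Q$ be real polynomials in $\Xi$ of degrees at most $a$ and $2d$,
where $2d<a$. Put $e=\cL F+aF$. Then
\[
\|\Gamma(F,Q)\|_2\le2d\,3^d\,\|Q\|_2
\Big(a\big(\|\Gamma(F,F)-1\|_2+\|eF\|_2\big)^{1/2}+\|e\|_4\Big).
\]
\end{lemma}
\begin{proof}
Let $J$ be the component of $Q$ with $\cL J=-bJ$, where $1\le b\le2d$. The
product $FJ$ has degree at most $a+b$. On polynomials of that degree, the
spectrum of $\cL+a+b$ lies in $[0,2a]$. Since $(\cL+a+b)(FJ)=2\Gamma(F,J)+eJ$
and $4FJ\,\Gamma(F,J)=\Gamma(F^2,J^2)$, we get
\begin{align*}
\|2\Gamma(F,J)+eJ\|_2^2&\le2a\E\big[FJ\big(2\Gamma(F,J)+eJ\big)\big]\\
&=-a\E\big[F^2\cL(J^2)\big]+2a\E[eFJ^2].
\end{align*}
The polynomial $J^2$ has degree at most $2a-2$. So
$H=(\cL+2a)^{-1}\cL(J^2)$ is well defined, has mean zero, and satisfies
$\|H\|_2\le a\|J\|_4^2$. As $(\cL+2a)(F^2)=2\Gamma(F,F)+2eF$,
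\[
\E\big[F^2\cL(J^2)\big]=\E\big[H\,(\cL+2a)(F^2)\big]
=2\E\big[H\big(\Gamma(F,F)-1+eF\big)\big].
\]
Combining the two displays gives
\[
\|2\Gamma(F,J)+eJ\|_2^2
\le4a^2\|J\|_4^2\big(\|\Gamma(F,F)-1\|_2+\|eF\|_2\big).
\]
Finally, $\|eJ\|_2\le\|e\|_4\|J\|_4$, and $\|J\|_4\le3^d\|Q\|_2$ by (F1).
Summing over $b$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{thm:sharp} answers Question 4 of \citet{cw} in the negative and
gives the correct threshold. Corollary \ref{cor:infinite} addresses the Wishart
part of their Question 6. The densities $g_d$ are explicit up to normalization,
but we have not evaluated $f_K$ itself, which is their Question 5. The
following problems also remain open.

\begin{enumerate}
\item[(1)] Does Theorem \ref{thm:optimal} hold for $\mathcal E_d$ at all
degrees when $p\log^5p>n$? It does for orthogonally invariant polynomials,
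because these are functions of the first $d$ traces. For general polynomials,
the use of (F5) limits us to degrees of order $\log p/\log\log p$.
\item[(2)] When $p^{K+2}/n^{K+1}$ converges to a positive constant, Theorem
\ref{thm:sharp} bounds $\TV(\fW,f_K)$ away from zero. Is there a limit, and is
it again an error function?
\item[(3)] What degree is needed when $p/n\to1$? There the singularity of
$\log w$ approaches the edge of the spectrum, and the series in Lemma
\ref{lem:ratio} no longer converges at a uniform geometric rate.
\end{enumerate}

\end{document}
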